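\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title{Residues, logarithmic good reduction and tame points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper variety over a complete discretely valued field
whose residue field is algebraically closed of characteristic $p>0$. Mitsui
and Smeets proved that $p$ does not divide the index of $X$ if $X$ has
logarithmic good reduction and non-zero Euler number. We give a short proof
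which needs no nearby cycles, no stratification and no desingularisation. It
rests on one observation: along a component of the special fibre whose
multiplicity is divisible by $p$, the residue defines a nowhere vanishing
section of the relative log tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $R$ be a discrete valuation ring with uniformiser $\pi$ and fraction field
$K$, whose residue field $k$ is perfect of characteristic $p>0$, and put
$S=\Spec R$. Extend the valuation to a separable closure $K^s$, and let
$K^t\subset K^s$ be the fixed field of the wild inertia group. (In residue
characteristic $0$ one has $K^t=K^s$, and the question below does not arise.)

Consider a smooth, proper, geometrically integral $K$-variety $X$. Its
\emph{index} $\iota(X)$ is the greatest common divisor of the degrees of its
closed points. Its \emph{Euler number} is
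\[
 \chi(X)=\sum_{i\geq 0}(-1)^i\dim_{\mathbf{Q}_\ell}
 H^i(X\times_KK^s,\mathbf{Q}_\ell),\qquad \ell\neq p.
\]
When $R$ is Henselian, Gabber--Liu--Lorenzini \cite{GLL} express the index in
terms of the special fibre of a regular model, and Esnault--Levine--Wittenberg
\cite{ELW} compare it with Euler characteristics of coherent sheaves. This
note is about varieties which have a log smooth model.

\subsection{Question}
Smeets asked in \cite[Introduction]{Sm} whether logarithmic good reduction
forces $X$ to have a $K^t$-point. Mitsui and Smeets \cite{MS} showed that it
does when $\chi(X)\neq0$, and that certain curves of genus $1$ are
counterexamples without this hypothesis.

Their proof of the positive statement has two halves. The first constructs a
$1$-form on strata of the special fibre, shows with a refinement of Kato's
chart criterion that it has no zeros, and deduces, on a model desingularised
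by log blow-ups, that these strata have Euler number $0$. The second carries
this information to the generic fibre, using Nakayama's theorems on nearby
cycles \cite{Na} and the formula for the tame monodromy zeta function in
\cite{Sm}. We know of no other proof in the literature. Can the result be read
off directly from the given model?

\subsection{Results}
It can. We give a direct proof of the following theorem, which is
\cite[Theorem~1.1]{MS}.

\begin{theo}[Mitsui--Smeets]\label{maintheorem}
Suppose that the smooth, proper $K$-variety $X$ has logarithmic good reduction
and that $\chi(X)\neq0$. Then $X$ has a point over $K^t$. If $R$ is Henselian
(for instance complete) and $k$ is algebraically closed, then $X$ has a closed
point of degree prime to $p$, so that $p\nmid\iota(X)$.
\end{theo}

The idea is as follows. On a log smooth model, the tangent bundle of $X$
extends to a vector bundle $\cT$. Hence $\chi(X)$, which is its top Chern
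number, is a sum of contributions from the components $V$ of the special
fibre. The residue of $\dlog\pi$ along $V$ is the multiplicity of $V$. If $p$
divides this multiplicity, the residue therefore makes sense for
\emph{relative} log forms. It is then a section of $\cT$ without zeros on the
normalisation of $V$, and $V$ contributes nothing. So some multiplicity is
prime to $p$, and a curve transverse to that component gives the point.

The closest earlier work, besides \cite{MS}, is \cite[\S5]{Sm}. There,
following a suggestion of T.~Saito, Smeets uses logarithmic $1$-forms to show
that the open stratum of a component with multiplicity divisible by $p$ has
Euler number $0$. The principle that such components are negligible, and the
use of a section without zeros to kill a top Chern class, come from these two
papers. The residue map is classical. Residues along the special fibre, and
Chern classes of log differentials as a means of comparing the Euler numbers
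of the two fibres, appear in the work of Kato--Saito \cite{KS} on Bloch's
conductor formula. The simplification here comes from applying the residue to
the bundle $\cT$, which lives on the whole model, so that the Euler numbers of
the strata never enter. None of the results of \cite{GLL,KS,MS,Na,Sm} is used.

Mitsui and Smeets also classify the curves of genus $1$ with logarithmic good
reduction. That is a separate result, which we do not reprove; see Lodh
\cite{Lo} and Gabber--Lodh \cite{GL} for other treatments and generalisations.

\subsection{Structure of the paper}
In \S\ref{section2} we construct the residue and check that it has no zeros.
Theorem~\ref{maintheorem} is deduced in \S\ref{section3}, which ends with a
remark extending it to imperfect residue fields.

\subsection{Notation and conventions}\label{conventions}
For a flat $S$-scheme $\cX$, we write $\cX^\dag$ for $\cX$ with the log
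structure $\cM\subset\cO_\cX$, on the \'etale site, consisting of the functions
which are invertible on the generic fibre. A \emph{log smooth model} of $X$ is
a proper, flat $S$-scheme $\cX$ with generic fibre $X$ such that $\cX^\dag$ is
fine and saturated (fs) and log smooth over $S^\dag$. \emph{Logarithmic good
reduction} means that such a model exists.

We need two foundational facts from logarithmic geometry.

\begin{itemize}
\item[(L1)] An fs log scheme which is log smooth over $S^\dag$ is normal. If
its log structure is trivial on the generic fibre, then it is the log
structure $\cM$ above. See \cite[4.1, 8.2, 11.6]{Ka94}, and \cite[\S2]{Ni} for
the \'etale site.

\item[(L2)] The $\cO_\cX$-module $\Omega=\Omega^1_{\cX^\dag/S^\dag}$ is
generated by symbols $da$ for $a\in\cO_\cX$ and $\dlog f$ for $f\in\cM$. The
relations say that $d$ is an $R$-derivation, that
$\dlog(fg)=\dlog f+\dlog g$, and that
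\begin{equation}\label{eq:relations}
 df=f\dlog f,\qquad \dlog\pi=0.
\end{equation}
For a log smooth model, $\Omega$ is locally free of finite rank. See
\cite[1.7, 3.10]{Ka89}.
\end{itemize}

By (L1), a log smooth model remains one after strict henselisation of $R$, and
a model which is log smooth for the Zariski log structure is also log smooth
in our sense.

We also need three standard facts about Chern classes. If $\cE$ is a vector
bundle on a scheme $Y$ which is proper of pure dimension $n$ over a field, we
write $\int_Yc_n(\cE)$ for the degree of $c_n(\cE)\cap[Y]$.

\begin{itemize}
\item[(C1)] If $X$ is smooth and proper of dimension $n$, then
$\chi(X)=\int_Xc_n(T_X)$. This is the Gauss--Bonnet formula
\cite[Exp.~VII, 4.9]{SGA5}.

\item[(C2)] If $\cE$ is a vector bundle on a proper, flat $S$-scheme whose
fibres $X$ and $\cX_s$ have pure dimension $n$, then
$\int_Xc_n(\cE)=\int_{\cX_s}c_n(\cE)$. Indeed, specialisation of cycle classes
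sends $[X]$ to $[\cX_s]$, commutes with the Chern classes of $\cE$ and
preserves degrees \cite[\S20.3]{Fu}.

\item[(C3)] If $\nu\colon Y\to V$ is a birational morphism of proper integral
schemes of dimension $n$ over a field, then
$\int_Vc_n(\cE)=\int_Yc_n(\nu^*\cE)$. This number is $0$ if $\nu^*\cE$ has
rank $n$ and has a nowhere vanishing section. These statements follow from the
projection formula and the Whitney formula \cite[Theorem~3.2]{Fu}.
\end{itemize}

No regularity hypothesis is required in (C2) or (C3).

\section{The residue along a component of the special fibre}\label{section2}

Let $\cX$ be a log smooth model of $X$, and put $n=\dim X$. The scheme $\cX$
is integral, and $\Omega$ restricts to $\Omega^1_{X/K}$ on $X$. So the dual
$\cT$ of $\Omega$ is a vector bundle of rank $n$ which extends $T_X$.

Let $V$ be an irreducible component of the special fibre $\cX_s$, with its
reduced structure, and let $\xi$ be its generic point. Since $\cX$ is normal,
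$\cO_{\cX,\xi}$ is a discrete valuation ring. Choose a uniformiser $z$. On a
neighbourhood of $\xi$ we then have
\begin{equation}\label{eq:local}
 \pi=uz^{m_V},\qquad u\text{ a unit},
\end{equation}
where $m_V$ is the multiplicity of $V$ in $\cX_s$. In particular, $z$ is a
section of $\cM$ near $\xi$. Let $Y$ be the normalisation of $V$, and let
$\nu\colon Y\to\cX$ be the natural map.

\begin{prop}\label{prop:residue}
If $p$ divides $m_V$, there is a surjection $\rho\colon\nu^*\Omega\to\cO_Y$.
In other words, $\nu^*\cT$ has a nowhere vanishing section.
\end{prop}

\begin{proof}
Let $W$ be an affine scheme \'etale over $\cX$. Then $Y_W=Y\times_\cX W$ is
normal, so each of its connected components $Z$ is integral. The generic point
of $Z$ maps to a point of $W$ above $\xi$. The local ring of $W$ at that point
is a discrete valuation ring, unramified over $\cO_{\cX,\xi}$; let $v_Z$ be its
normalised valuation. For $f\in\cM(W)$, define a locally constant function
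$\delta(f)$ on $Y_W$ by
\[
 \delta(f)|_Z=v_Z(f)\bmod p\ \in\mathbf{F}_p .
\]
\'Etale maps preserve normalised valuations, so $\delta$ is a map of sheaves
$\cM\to\nu_*\cO_Y$. It takes products to sums.

We claim that the rules
\[
 da\mapsto0,\qquad \dlog f\mapsto\delta(f)
\]
respect the relations \eqref{eq:relations}. First, $f\delta(f)=0$ on each $Z$:
either $v_Z(f)=0$, or $f$ vanishes at the generic point of $Z$ and hence on
$Z$. Second, $\delta(\pi)=m_V\bmod p=0$. By (L2) we obtain an $\cO_\cX$-linear
map $\Omega\to\nu_*\cO_Y$, and by adjunction a map
$\rho\colon\nu^*\Omega\to\cO_Y$.

It remains to see that $\rho$ is surjective. It is so at the generic point of
$Y$, because $\rho(\dlog z)=1$. Since $\Omega$ is coherent, we can cover $\cX$
by schemes $W$ as above on which $\Omega$ is generated by finitely many symbols
$da_i$ and $\dlog f_j$, with $a_i\in\cO(W)$ and $f_j\in\cM(W)$. On a component
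$Z$ of $Y_W$, the image of $\rho$ is then the ideal generated by the
\emph{constants} $\delta(f_j)|_Z\in\mathbf{F}_p$. This ideal is non-zero at the
generic point of $Z$. Hence one of the constants is non-zero, and the ideal is
$\cO_Z$.
\end{proof}

\begin{rema}
As an illustration, take the affine curve $\pi=uz^m$ over $S$, with
coordinates $u^{\pm1}$ and $z$, where $p\mid m$. Then $\Omega$ is free on
$\dlog z$, and $\rho$ is the restriction to $z=0$ of the dual log vector field
$z\partial_z-mu\partial_u$. The $1$-form used in \cite{MS} is instead
$\dlog u$, viewed on the curve $z=0$.
\end{rema}

\section{Existence of tame points}\label{section3}

Let $\cX$ and $\cT$ be as in \S\ref{section2}. The following lemma is well
known (much more is proved in \cite{GLL}); we include the argument.

\begin{lemm}\label{lemm:point}
Suppose that $R$ is Henselian and $k$ is algebraically closed. For every
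component $V$ of $\cX_s$, there is a totally ramified extension $L/K$ of degree
$m_V$ with $X(L)\neq\emptyset$.
\end{lemm}

\begin{proof}
Choose an open neighbourhood of $\xi$ on which \eqref{eq:local} holds and $z$
generates the ideal of $V$. It contains a smooth $k$-point $x$ of $V$. Lift a
regular system of parameters of $\cO_{V,x}=\cO_{\cX,x}/(z)$ to
$z_1,\dots,z_n\in\cO_{\cX,x}$. As $z$ is not a zero divisor, $\cO_{\cX,x}$ is
regular, with regular system of parameters $z,z_1,\dots,z_n$. Thus
\[
 B=\cO_{\cX,x}/(z_1,\dots,z_n)
\]
is a discrete valuation ring with uniformiser $z$ and residue field $k$, and
\eqref{eq:local} gives $\dim_kB/\pi B=m_V$. So $B$ is the local ring of an
$S$-scheme of finite type at an isolated point of its special fibre. Since $R$
is Henselian, $B$ is finite over $R$ \cite[18.5.11]{EGA}. It is torsion free,
hence free of rank $m_V$, and we take $L$ to be its fraction field.
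\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Replacing $R$ by its strict henselisation inside $K^s$ changes neither $K^t$
nor $\chi(X)$. We may therefore assume that $R$ is Henselian and that $k$ is
algebraically closed. Let $\cX$ be a log smooth model of $X$. Since
$\cT|_X=T_X$ and $[\cX_s]=\sum_Vm_V[V]$, facts (C1) and (C2) give
\begin{equation}\label{eq:euler}
 \chi(X)=\int_Xc_n(\cT)=\int_{\cX_s}c_n(\cT)=\sum_Vm_V\int_Vc_n(\cT).
\end{equation}
By Proposition~\ref{prop:residue} and (C3), every term with $p\mid m_V$ is
zero. As $\chi(X)\neq0$, some $m_V$ is prime to $p$. By
Lemma~\ref{lemm:point}, $X$ has a point over an extension $L/K$ of degree
$m_V$. This degree being prime to $p$, the extension is separable and tamely
ramified, so it embeds in $K^t$. The image of $\Spec L\to X$ is a closed point
whose degree divides $m_V$.
\end{proof}

We end with two remarks on the hypotheses.

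\begin{rema}
The assertion about the index, unlike the one about $K^t$-points, does not
hold over an arbitrary $R$. For $R=\mathbf{Z}_{(2)}$, the conic
$x^2+xy+y^2+3w^2=0$ has good reduction and Euler number $2$. It has no real
point, so its index is $2$.
\end{rema}

\begin{rema}
Theorem~\ref{maintheorem} remains true for imperfect $k$, with ``separably
closed'' in place of ``algebraically closed''. Perfectness was used only to
find the smooth point $x$ in Lemma~\ref{lemm:point}, so it suffices to show
that $V$ is generically smooth over $k$ when $p\nmid m_V$. Let $A$ be the
strict henselisation of $\cO_{\cX,\xi}$ and $F$ its residue field, a separable
closure of $k(V)$. The stalk of $\cM$ consists of the elements $wz^r$ with
$w\in A^\times$ and $r\geq0$. The rules
\[
 da\mapsto d\bar a,\qquad
 \dlog(wz^r)\mapsto\dlog\bar w-\frac{r}{m_V}\dlog\bar u
\]
respect \eqref{eq:relations}, so they define a surjection
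$\Omega\otimes F\to\Omega^1_{F/k}$. Hence $\Omega^1_{V/k}$ has generic rank at
most $n=\dim V$, which means that $V$ is generically smooth.
\end{rema}

\end{document}
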